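\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\1}[1]{{\mathbf 1}{\{#1\}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bE}{{\mathbf E}}
\newcommand{\8}{{\infty}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}

\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{example}[theo]{Example}

\title{Recurrence, transience and growth\\
of open Jackson networks of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider an open Jackson network with finitely or countably many nodes,
arbitrary routing and loads, and any number of servers at each node. We
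prove that it is recurrent if and only if $\int^\8dt/\VV(t)=\8$, where the
``volume'' $\VV$ is an explicit product, computed from the motion of a
single customer. The same integral gives, up to absolute constants, the
expected time the network spends empty before any horizon, and a weighted
version of it identifies the $\liminf$ of the number of customers. The
proof does not use symmetrisation, which we show can give the wrong answer
for infinite networks. We also prove that, for single-server networks
started empty, a classical differential equation predicts the mean number
of customers within the factor $1-e^{-1}$, at all times and for all networks.
\\[.3cm]\textbf{Keywords:} Jackson network, zero-range process, recurrence,
transience, integral test, non-reversible Markov chains, fluid approximation
\\[.3cm]\textbf{AMS 2020 subject classifications:}
Primary 60K25. Secondary 60J27, 60K35, 90B15.
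\end{abstract}

\section{Introduction and results}
\label{s_intro}

Let $V$ be a finite or countable set of nodes. In an \emph{open Jackson
network}~\cite{Jac57,Jac63,Kel79} on~$V$, customers enter node~$j$ from
outside according to a Poisson process of rate $a_j\geq0$. When~$j$
holds~$n$ customers, it completes services at rate $\mu_jg_j(n)$, where
$\mu_j>0$. The served customer proceeds to $\ell\in V$ with
probability~$p_{j\ell}$, and to the exterior, denoted by~$*$, with the
remaining probability~$p_{j*}$. We suppose that $a_*:=\sum_ja_j\in(0,\8)$
and that
\begin{equation}
\label{eq_g}
g_j(0)=0,\qquad g_j(1)=1,\qquad 0\leq g_j(n+1)-g_j(n)\leq1 .
\end{equation}
This includes single-server nodes ($g_j(n)=n\wedge1$), multi-server nodes,
and infinite-server nodes ($g_j(n)=n$). We write
$g_j(n)!:=g_j(1)\cdots g_j(n)$, with $g_j(0)!:=1$.

Let $X=(X_t)_{t\geq0}$ be the path of a customer who is \emph{alone} in the
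network: it waits at~$j$ for an exponential time of rate~$\mu_j$, moves
according to $P=(p_{j\ell})$, and is absorbed at~$*$ at a time $S\leq\8$.
Its law is denoted by~$\bP_j$ if it starts at~$j$, and
$\bP:=\sum_j(a_j/a_*)\bP_j$. Our standing assumptions are that~$X$ does not
explode (for which $\sup_j\mu_j<\8$ suffices), and that every node~$j$ can be
filled and drained, i.e., $\bP[X\text{ visits }j]>0$ and $\bP_j[S<\8]>0$.
The queue lengths $Q(t)=(Q_j(t))_{j\in V}$ then form an irreducible
non-explosive Markov chain on the countable set of all $x\in\Z_+^V$ with
$|x|:=\sum_jx_j<\8$.

Our aim is to decide, for every such network, whether~$Q$ is recurrent.
Stationary distributions are the subject of the product-form theory;
see~\cite{Jac63}, \cite{And82,KKR88} for infinite networks, and~\cite{GM84}
for partially stable finite ones. The boundary between null recurrence and
transience is much less understood, and the known answers look quite
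unlike each other. Popov~\cite{Pop26} proved that a finite single-server
network without overloaded nodes is recurrent exactly when at most two of
its nodes have load~$1$, as in P\'olya's theorem. If all nodes have
infinitely many servers, then~$|Q|$ is an $\mathrm{M/G/}\8$ queue, and
recurrence is equivalent to $\int^\8\exp(-a_*\bE(S\wedge t))\,dt=\8$. This
is Shepp's covering criterion~\cite{She72}; the value of
$\liminf|Q(t)|$ in this case was found in~\cite{Pop25}. Finally, Menshikov,
Popov and Wade~\cite{MPW25,MPW26} studied the reversible networks on a
half-line which arise from semi-infinite exclusion processes, and obtained
conditions for recurrence and for transience, together with null recurrent
examples.

The general answer involves two characteristics of the lone customer,
\[
c_j:=a_*\bP[X\text{ visits }j],\qquad
\rho_j(t):=a_*\int_0^t\bP[X_u=j]\,du .
\]
Thus $c_j$ is the arrival rate of those customers who will ever need
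node~$j$. As $t\to\8$, $\rho_j(t)$ increases to
$\rho_j:=\lambda_j/\mu_j$, where the row vector $\lambda:=\sum_{n\geq0}aP^n$
is the minimal solution of the traffic equations $\lambda=a+\lambda P$. Put
\[
R(t):=\sum_j\rho_j(t)=a_*\bE(S\wedge t),
\]
and define the \emph{volume at time~$t$} by
\begin{equation}
\label{eq_V}
\VV(t):=\prod_{j\in V}\ \sum_{n=0}^{\lceil\sqrt{c_jt}\,\rceil}
\frac{\rho_j(t)^n}{g_j(n)!} .
\end{equation}
It is finite, because $c_j\leq a_*$ and $R(t)\leq a_*t$. One may think
of~$\VV(t)$ as the part of the mass of the product-form measure
\[
m(x):=\prod_{j\in V}\frac{\rho_j^{x_j}}{g_j(x_j)!}
\]
which is accessible by time~$t$: customers need time to get to~$j$, and the
queue there needs time to build up by diffusion. Here is the main theorem.

\begin{theo}
\label{t_main}
The network is recurrent if and only if $\int_0^\8dt/\VV(t)=\8$. More
generally, from every initial state,
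\begin{equation}
\label{eq_liminf}
\liminf_{t\to\8}|Q(t)|=\min\Big\{k\in\Z_+:
\int_0^\8\frac{(1+R(t))^k}{\VV(t)}\,dt=\8\Big\}\qquad\text{a.s.,}
\end{equation}
where $\min\emptyset:=\8$. Moreover, there are constants $C_k<\8$, depending
on~$k$ only, such that for every network and all $T\in(0,\8]$,
\begin{equation}
\label{eq_two}
\frac1{C_k}\int_0^T\frac{(1+R(t))^k}{\VV(t)}\,dt
\leq\int_0^T\IP_0\big[|Q(t)|\leq k\big]\,dt
\leq C_k\int_0^T\frac{(1+R(t))^k}{\VV(t)}\,dt .
\end{equation}
\end{theo}

The uniformity in~\eqref{eq_two} is of interest for finite networks too. For
instance, the probability that a busy period of the network never ends is,
within absolute constants, the reciprocal of $a_*\int_0^\8dt/\VV(t)$.
The next corollary shows how the criteria of P\'olya's and Shepp's types fit
together.

\begin{cor}
\label{c_cases}
\begin{itemize}
\item[(a)] If $V$ is finite, then $Q$ is recurrent if and only if
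$\sum_nn/m(\{0,\dots,n\}^V)=\8$.
\item[(b)] Suppose that all nodes are single-server, $\rho_j\leq1$ for
all~$j$, and $\sum_j\rho_j^2<\8$. Let $k_0:=\#\{j:\rho_j=1\}$. Then $Q$ is
recurrent if and only if
\[
\int_1^\8t^{-k_0/2}\exp\big(-a_*\bE(S\wedge t)\big)\,dt=\8 .
\]
\end{itemize}
\end{cor}

Each of the two parts contains the classification of~\cite{Pop26}. That
classification was obtained by proving a sector condition, which,
by~\cite{GL14}, makes~$Q$ recurrent exactly when its $m$-symmetrisation is.
This approach cannot give Theorem~\ref{t_main}, because for infinite
networks its conclusion is false.

\begin{example}
\label{ex_sym}
For every $i\geq1$ take a tandem line of $2^i$ single-server nodes with unit
service rates, fed at rate~$2^{-i}$. The loads on line~$i$ equal~$2^{-i}$, so
Corollary~\ref{c_cases}(b) applies with $k_0=0$. Since
$S\wedge t\geq S-S^2/t$, line~$i$ contributes at least $1-2^{i+1}/t$
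to~$R(t)$. Hence $R(t)\geq\log_2t-O(1)$, and the network is transient,
because $1/\ln2>1$.

The symmetrisation is a Jackson network with the same loads, in which
customers enter line~$i$ at either end, at total rate~$2^{-i}$, and perform
simple random walks; see~\cite[Sect.~4]{Pop26}. Now line~$i$ contributes at
most $1\wedge(C2^{-i}\sqrt t)$, so that $R(t)\leq\frac12\log_2t+O(1)$. The
symmetrisation is recurrent, because $1/(2\ln2)<1$.
\end{example}

Our second result says how fast the network fills up. For single-server
nodes, pretend that at each moment every queue is geometrically distributed.
A queue with mean~$n_j$ is then busy with probability $n_j/(1+n_j)$, which
leads to the equations
\begin{equation}
\label{eq_ode}
\frac{dn_j}{dt}=a_j+\sum_{i\in V}\frac{\mu_in_i}{1+n_i}\,p_{ij}
-\frac{\mu_jn_j}{1+n_j},\qquad n_j(0)=0 .
\end{equation}
(For infinite~$V$ we take the increasing limit of the solutions for finite
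subnetworks; see Section~\ref{s_growth}.) This approximation goes back to
Agnew~\cite{Agn76}, and is known in engineering as the pointwise stationary
fluid flow approximation~\cite{TS90,WTB96}. It turns out to be accurate
without any limiting regime.

\begin{theo}
\label{t_growth}
For every single-server network and every $t\geq0$,
\[
(1-e^{-1})\sum_jn_j(t)\ \leq\ \IE_0|Q(t)|\ \leq\ \sum_jn_j(t).
\]
The same inequalities hold between $\sum_jy_jn_j(t)$ and
$\IE_0\sum_jy_jQ_j(t)$, for every bounded $y\geq0$ such that
$y_j\geq\sum_{\ell\in V}p_{j\ell}y_\ell$ for all~$j$.
\end{theo}

Earlier bounds on the time-dependent behaviour of Jackson networks, by
comparison with independent queues or subnetworks, are due to
Massey~\cite{Mas84,Mas86}. We are not aware of earlier bounds whose accuracy
is uniform in the network and in time.

Let us describe the proof of Theorem~\ref{t_main}. The substitute for
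reversibility is the fact that an instantaneous extra service can only help
the network to be empty at a given time. This bounds a weighted sum of the
gradients of $x\mapsto\IP_x[Q(t)=0]$, simultaneously under a large family of
product measures. Moving inside this family, away from the point mass
at~$0$, we show that the function is nearly constant on a set of $m$-measure
about~$\VV(t)$. Its $m$-integral is~$1$, and an upper bound on
$\IP_0[Q(t)=0]$ follows. The lower bound comes from time reversal. Both
bounds deteriorate at times just before which~$\VV$ has grown abruptly, and
an inequality of Hardy's type shows that these times do not affect the
integral.

Below, $C$ denotes absolute constants and~$C_k$ constants depending only
on~$k$, unless stated otherwise; their values may change from line to line.
We write $e_j$ for the unit vectors, $e_*:=0$, and $\nu(f)$ for the integral
of~$f$ with respect to~$\nu$.

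Section~\ref{s_tools} contains couplings and identities, and
Section~\ref{s_vol} the properties of the volume. The upper bound is proved
in Section~\ref{s_upper}. Section~\ref{s_lower} gives the lower bound and
completes the proofs of Theorem~\ref{t_main} and Corollary~\ref{c_cases}.
Theorem~\ref{t_growth} is proved in Section~\ref{s_growth}.

\section{Couplings, time reversal and product measures}
\label{s_tools}

Put $h_t(x):=\IP_x[Q(t)=0]$ and $p(t):=h_t(0)$. Let~$\theta_j$ be the
expected total time that~$X$ spends at~$j$ under~$\bP_j$. It is finite
since~$j$ can be drained, and it bounds the same expectation from any other
starting point. We have $\rho_j=c_j\theta_j$ and $R'(t)=a_*\bP[S>t]$; in
particular, $R$ is concave. The definition of~$\rho_j(t)$ and the Markov
property at time~$t$ give
\begin{equation}
\label{eq_rho}
\rho_j(t)\leq c_jt,\qquad 1-\frac{\rho_j(t)}{\rho_j}\leq\frac{R'(t)}{c_j}.
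\end{equation}

\subsection{Two constructions}

In the \emph{processor-sharing construction} of~$Q$, each customer carries an
independent copy of the path~$X$, and runs through it at speed
$g_j(n)/n\leq1$ while being one of~$n$ customers at~$j$. This shows that~$Q$
does not explode. Given the history up to a stopping time, the unused parts of
the paths are independent, with law~$\bP_j$ for a customer currently at~$j$.

The second construction is the usual second-class particle coupling,
cf.~\cite{And82}; see~\cite{Lin97} for related monotonicity properties.
Let~$Q^x$ be the network started at~$x$. An \emph{extra customer} takes an
independent path with law~$\bP_j$, say with route $\xi_0=j,\xi_1,\ldots$ and
holding times $\sigma_0,\sigma_1,\ldots$, and runs through it at speed
\[
v_i(t):=g_i(Q_i^x(t)+1)-g_i(Q_i^x(t))\in[0,1]
\]
while at~$i$. That is, until it leaves, its services end at the times
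\begin{equation}
\label{eq_tau}
\tau_{n+1}=\inf\Big\{t\geq\tau_n:\int_{\tau_n}^tv_{\xi_n}(u)\,du
\geq\sigma_n\Big\},\qquad\tau_0=0 .
\end{equation}
Let $\Xi(t)\in V\cup\{*\}$ be its position. Adding up the jump rates, we see
that $Q^x+e_\Xi$ is the network started at $x+e_j$. In particular, $Q$ is
stochastically increasing in its initial state.

\begin{lem}
\label{l_mono}
The function $h_t(x)$ is nonincreasing in~$x$, and $p(t)$ is nonincreasing
in~$t$. Moreover,
\begin{align}
h_t(x+e_j)&\leq\sum_{\ell\in V\cup\{*\}}p_{j\ell}\,h_t(x+e_\ell),
\label{eq_free}\\
h_t(x)&\leq p(t)\prod_j\bP_j[S\leq t]^{x_j}.\label{eq_exit}
\end{align}
\end{lem}

\begin{proof}
We have $h_t(x+e_j)=\IP[Q^x(t)=0,\ \Xi(t)=*]$. The speeds being at most~$1$,
this is at most $h_t(x)\bP_j[S\leq t]$. This gives the monotonicity in~$x$
and~\eqref{eq_exit}, and then $p(t+u)=\IE_0h_t(Q(u))\leq p(t)$.
If~$\sigma_0$ is replaced by~$0$, none of the times~\eqref{eq_tau}
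increases, by induction. The result is an extra customer started at~$\xi_1$,
which proves~\eqref{eq_free}.
\end{proof}

\subsection{Finite networks}

Let $V$ be finite, and $G:=(I-P)^{-1}$. Write
\[
\nabla_jf(x):=f(x+e_j)-f(x),\qquad
D_jf:=\nabla_jf-\sum_{\ell\in V}p_{j\ell}\nabla_\ell f .
\]
Lemma~\ref{l_mono} says that $\nabla_jh_t\leq0$ and $D_jh_t\leq0$. For every
row vector~$b$,
\begin{equation}
\label{eq_bG}
\sum_jb_j\nabla_jf=\sum_j(bG)_jD_jf .
\end{equation}
Since $aG=\lambda$, the generator of~$Q$ is
\[
\LL f(x)=\sum_j\lambda_jD_jf(x)-\sum_j\mu_jg_j(x_j)D_jf(x-e_j).
\]
Let $\nu=\bigotimes_j\nu_j$ be a product probability measure with finite
means, such that $\mu_jg_j(n+1)\nu_j(n+1)=z_j(n)\nu_j(n)$ for all $n\geq0$
and some bounded functions~$z_j$. Shifting~$x$ by~$e_j$ in the second sum, we
obtain, for~$f$ with bounded gradients,
\begin{equation}
\label{eq_id}
\nu(\LL f)=\sum_j\nu\big((\lambda_j-z_j(x_j))\,D_jf\big).
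\end{equation}

Call a network \emph{tame} if $V$ is finite and $g_j(n)\to\8$ for every~$j$.
We shall prove~\eqref{eq_two} for tame networks and then pass to the limit.
For a tame network, the following facts are classical; see~\cite{Jac63}
and~\cite[Ch.~2]{Kel79}. The measure~$m$ is finite and invariant, and the time
reversal~$Q^*$ of~$Q$ is the Jackson network with the same service rates and
with $a_j^*=\lambda_jp_{j*}$, $p_{j\ell}^*=\lambda_\ell p_{\ell j}/\lambda_j$,
$p^*_{j*}=a_j/\lambda_j$. Thus
\begin{equation}
\label{eq_rev}
\IP_0[Q^*(t)=x]=m(x)h_t(x),\qquad\text{and so}\quad\sum_xm(x)h_t(x)=1 .
\end{equation}
Multiplying the routing probabilities along a route shows that the lone
customer of~$Q^*$ has the law of~$X$ run backwards from time~$S$. Hence $Q$
and~$Q^*$ have the same $a_*$, $c_j$, $\rho_j$ and~$R(t)$, and,
by~\eqref{eq_rev}, the same~$p(t)$. The first~$t$ time units of a path are
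the last~$t$ time units of its reversal, so the Markov property also gives
\begin{equation}
\label{eq_rhorev}
\rho_j(t)=\rho_j\,\bP_j^*[S\leq t].
\end{equation}

\begin{lem}
\label{l_one}
In a tame network, let $j\in V$ and $\eps\in(0,1]$, and let $\bar m$ be the
mean of the law on~$\Z_+$ proportional to $((1-\eps)\rho_j)^n/g_j(n)!$. Then
$\IE_0Q_j(t)\leq\bar m+\eps c_jt$.
\end{lem}

\begin{proof}
By the Markov property of~$X$ at its first visit to~$j$, we have
$c_jG_{ji}\leq\lambda_i$, with equality for $i=j$. Let~$\nu$ be the product
measure with the constant functions $z_i:=\lambda_i-\eps c_jG_{ji}$; its
$j$-th marginal has mean~$\bar m$. The function $f_t(x):=\IE_xQ_j(t)$ has all
its gradients in $[0,1]$, by the extra customer coupling.
By~\eqref{eq_id} and~\eqref{eq_bG},
$\frac d{dt}\nu(f_t)=\eps c_j\nu(\nabla_jf_t)\leq\eps c_j$. Hence
$f_t(0)\leq\nu(f_t)\leq\bar m+\eps c_jt$.
\end{proof}

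\section{The volume and its regular times}
\label{s_vol}

From here until the proof of Theorem~\ref{t_main}, the network is tame.

By a \emph{profile} we mean a sequence $w(n)=r(1)\cdots r(n)$, $n\geq0$, where
the ratios $r(n)\geq0$ are nonincreasing; thus $w(0)=1$. With a profile we
associate
\[
Z(n):=\sum_{i\leq n}w(i),\qquad q(n):=\frac{w(n)}{Z(n)},\qquad
\gamma(n):=\ln\frac{Z(n)}{Z(n-1)}=-\ln(1-q(n)),
\]
the last for $n\geq1$, and $Z:=Z(\8)$. If $w(n)>0$, then
\begin{equation}
\label{eq_q}
\frac1{q(n)}=1+\frac1{r(n)}+\frac1{r(n)r(n-1)}+\dots+\frac1{r(n)\cdots r(1)}.
\end{equation}
So $q(n)$ and $\gamma(n)$ are nonincreasing in~$n$, and are nondecreasing
functions of the ratios.

It is convenient to make the cutoff in~\eqref{eq_V} continuous. For $t>0$ put
$s_j:=1\vee\sqrt{c_jt}$ and $N_j:=\lfloor s_j\rfloor$, and let~$w_j$ be the
profile with ratios
\[
r_j(n):=\frac{\rho_j(t)}{g_j(n)}\,\big((s_j-n+1)^+\wedge1\big).
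\]
Then $w_j(n)=\rho_j(t)^n/g_j(n)!$ for $n\leq N_j$, and $w_j(n)=0$ for
$n>\lceil\sqrt{c_jt}\,\rceil$. Define $Z_j$, $q_j$, $\gamma_j$ accordingly,
and put $\bar x_j:=\sum_nnw_j(n)/Z_j$. The dependence of these quantities
on~$t$ is left implicit. Let
\[
M(t):=\sum_j\ln Z_j=\sum_j\sum_{n\geq1}\gamma_j(n).
\]
Every term is a locally Lipschitz nondecreasing function of~$t$ which vanishes
at $t=0$, and
\begin{equation}
\label{eq_MV}
e^{M(t)}\leq\VV(t)\leq e^{M(4t)}.
\end{equation}
We measure the growth of the volume in the recent past by
\[
K(t):=1+\int_0^t(u/t)^{1/20}\,dM(u).
\]
The function $\Theta(t):=tK(t)^{20}$ is continuous and strictly increasing
from~$0$ to~$\8$. In particular,
\begin{equation}
\label{eq_Kmono}
K(u)\leq(t/u)^{1/20}K(t)\qquad\text{for }u\leq t .
\end{equation}

\subsection{Estimates at a fixed time}

Call $j$ \emph{heavy} (at time~$t$) if $\rho_j(t)>\frac12$, and \emph{light}
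otherwise. Let~$H$ be the set of heavy nodes. For $j\in H$ we have
$c_jt>\frac12$ by~\eqref{eq_rho}, and we put
\[
\omega_j:=(c_jt)^{-1/4}\sum_{n\geq1}\sqrt n\,q_j(n).
\]

\begin{lem}
\label{l_K}
With $K=K(t)$, we have
\begin{itemize}
\item[(a)] $\gamma_j(N_j)\leq CK/s_j$ for every~$j$;
\item[(b)] $\sum_{j\in H}\omega_j\leq CK$;
\item[(c)] $\int_0^t(u/t)^{1/4}dR(u)\leq CK^5$, and
$uR'(u)\leq CK^5(t/u)^{1/4}$ for $u\leq t$.
\end{itemize}
\end{lem}

\begin{proof}
The term $\gamma_j(n)$ of~$M$ vanishes until time $(n-1)^2/c_j$. Therefore
\begin{equation}
\label{eq_Klow}
\sum_j\sum_{n\geq2}\gamma_j(n)\Big(\frac{(n-1)^2}{c_jt}\Big)^{1/20}\leq K .
\end{equation}

(a) If $N_j=1$, then $\gamma_j(1)=\ln(1+\rho_j(t))\leq\ln5$. Otherwise,
keep in~\eqref{eq_Klow} only the terms with the given~$j$ and
$N_j/2<n\leq N_j$. There are at least $s_j/4$ of them, and each has
$n-1\geq s_j/8$ and $\gamma_j(n)\geq\gamma_j(N_j)$.

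(b) We have $q_j(n)\leq\gamma_j(n)$, and $q_j(n)=0$ unless $(n-1)^2<c_jt$.
So the terms with $n\geq2$ add up to at most $\sqrt2K$, by~\eqref{eq_Klow}.
As for $n=1$, if $j\in H$, then $\gamma_j(1)$ increases by at least
$\ln\frac65$ between the times $1/(4c_j)$ and~$t$. It therefore contributes
at least $(4c_jt)^{-1/4}\ln\frac65$ to~$K$, whereas $q_j(1)\leq1$.

(c) Since $g_j(n)\leq n$, we have $nw_j(n)\geq\rho_j(t)w_j(n-1)$ for
$1\leq n\leq N_j$. The cutoff being nondecreasing in time, for almost
every~$t$ we get
\[
\frac d{dt}\ln Z_j\geq\frac{\bar x_j}{\rho_j(t)}\,\rho_j'(t)
\geq\frac{Z_j(N_j-1)}{Z_j(N_j+1)}\,\rho_j'(t)
\geq e^{-2\gamma_j(N_j)}\rho_j'(t).
\]
Now $e^{\gamma_j(N_j)}\leq CK^2$: for $s_j>K$ this follows from~(a), and for
$s_j\leq K$ from $e^{\gamma_j(N_j)}\leq1+\rho_j(t)\leq1+s_j^2$. Thus
$R'(u)\leq CK(u)^4M'(u)$ for almost every~$u$. The first bound follows
from~\eqref{eq_Kmono}, as $\frac14-\frac4{20}=\frac1{20}$. The second follows
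by restricting the integral to $[0,u]$, since~$R'$ is nonincreasing.
\end{proof}

\begin{lem}
\label{l_heavy}
For every $j\in H$ there is an integer $\kappa_j\geq2$ such that
$q_j(\kappa_j)\leq1/\kappa_j$, $r_j(\kappa_j)\leq2^{-1/\kappa_j}$, and
\[
\sqrt{\kappa_j}+\sum_{n\geq1}\sqrt{q_j(n)}\leq C\omega_j(c_jt)^{1/4}.
\]
\end{lem}

\begin{proof}
We drop the index~$j$. Let $\kappa$ be the least $n\geq1$ with $q(n)<1/(4n)$;
then $\kappa\geq2$, because $q(1)>\frac13$. If $r(\kappa)>2^{-1/\kappa}$,
then~\eqref{eq_q} gives $1/q(\kappa)\leq2(\kappa+1)\leq4\kappa$, a
contradiction. Consequently $q(n)\leq\kappa^{-1}2^{-(n-\kappa)/\kappa}$ for
$n\geq\kappa$. For $n<\kappa$ we use
$\sqrt{q(n)}\leq\sqrt n\,q(n)+1/\sqrt n$. Together these give
\[
\sum_{n\geq1}\sqrt{q(n)}\leq\sum_{n\geq1}\sqrt n\,q(n)+C\sqrt\kappa .
\]
It remains to note that
$\sum_n\sqrt n\,q(n)\geq q(\kappa-1)\sum_{n<\kappa}\sqrt n\geq\sqrt\kappa/9$.
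\end{proof}

\subsection{Irregular times do not matter}

Fix $k\in\Z_+$ and $T<\8$, and put
\[
\varphi(t):=(1+R(t))^k,\qquad W(t):=\int_0^t\varphi(u)\,du,\qquad
I:=\int_0^T\varphi(t)e^{-M(t)}\,dt .
\]
By the concavity of~$R$, for $A\geq1$,
\begin{equation}
\label{eq_doubling}
\varphi(At)\leq A^k\varphi(t),\qquad W(At)\leq A^{k+1}W(t),\qquad
t\varphi(t)\leq(k+1)W(t).
\end{equation}
Let $\psi(y):=\sup\{t\leq T:M(t)\leq y\}$, let~$Y$ be a standard exponential
random variable, and put $\zeta:=\psi(Y)$. Then $\IP[\zeta\geq t]=e^{-M(t)}$
for $t\leq T$, so that $I=\IE W(\zeta)$.

\begin{lem}
\label{l_hardy}
We have $\IE W(\Theta(\zeta))\leq C_kI$ and
$\int_0^TK(t)\varphi(t)e^{-M(t)}dt\leq C_kI$.
\end{lem}

\begin{proof}
Put $\alpha:=20(k+1)$, $f(y):=W(\psi(y))^{1/\alpha}$ and
$F(y):=\int_0^yf$. By~\eqref{eq_doubling},
$(u/t)^{1/20}\leq(W(u)/W(t))^{1/\alpha}$ for $u\leq t$. Since
$u\leq\psi(M(u))$ for $u\leq T$, and $M(\zeta)\leq Y$, it follows that
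\[
K(\zeta)W(\zeta)^{1/\alpha}\leq f(Y)+\int_0^\zeta f(M(u))\,dM(u)
\leq f(Y)+F(Y).
\]
As in the usual proof of Hardy's inequality, integration by parts gives
$\IE F(Y)^\alpha=\alpha\,\IE[F(Y)^{\alpha-1}f(Y)]$, and then
$\|F(Y)\|_\alpha\leq\alpha\|f(Y)\|_\alpha$ by H\"older's inequality (note
that~$f$ is bounded). Hence
\[
\IE\big[K(\zeta)^\alpha W(\zeta)\big]\leq(1+\alpha)^\alpha I .
\]
The first claim follows, since $W(\Theta(t))\leq K(t)^\alpha W(t)$. The
integral in the second claim equals $\IE\int_0^\zeta K\varphi\,dt$, which is at
most $2(k+1)\IE[K(\zeta)W(\zeta)]$ by~\eqref{eq_Kmono}
and~\eqref{eq_doubling}.
\end{proof}

\section{The upper bound}
\label{s_upper}

\subsection{Interpolation between product measures}

The next proposition is the key step. The vector~$b$ in it can be thought of
as a flow of customers withdrawn from the network; what remains of the flow
through~$j$ is then $\lambda_j-(bG)_j$.

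\begin{prop}
\label{p_interp}
Let $b\in(0,\8)^V$, and let $\hat w_j$, $j\in V$, be finitely supported
profiles whose ratios satisfy
\begin{equation}
\label{eq_adm}
\mu_jg_j(n)\hat r_j(n)\leq\lambda_j-(bG)_j\qquad\text{for all }j\in V,\ n\geq1 .
\end{equation}
Put $L_j:=2\hat q_j(1)+2\sum_{n\geq2}\sqrt{\hat q_j(n)}$. Then, for all $t>0$,
\[
p(2t)\leq\prod_j\hat Z_j^{-1}
+p(t)\Big(\frac1t\sum_j\frac{L_j^2}{b_j}\Big)^{1/2}.
\]
\end{prop}

\begin{proof}
We omit the hats. Let $f:=t^{-1}\int_t^{2t}h_u\,du$. By Lemma~\ref{l_mono},
$0\leq f\leq p(t)$, $f(0)\geq p(2t)$, $\nabla_jf\leq0$ and $D_jf\leq0$.
By the backward equation, $-\LL f=(h_t-h_{2t})/t\leq p(t)/t$.

For $y\in\prod_j[1,Z_j]$, let $\nu^y$ be the product measure whose $j$-th
marginal has distribution function $n\mapsto(Z_j(n)\wedge y_j)/y_j$. In words,
we keep the first~$y_j$ units of the mass of~$w_j$, and normalise. The ratios of
successive probabilities of this marginal are at most~$r_j(n)$. Put
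$B_j:=\nu^y(-\nabla_jf)$. By~\eqref{eq_bG}, \eqref{eq_id} and~\eqref{eq_adm},
\begin{equation}
\label{eq_grad}
\sum_jb_jB_j=\sum_j(bG)_j\,\nu^y(-D_jf)\leq-\nu^y(\LL f)\leq\frac{p(t)}t
\qquad\text{for every }y .
\end{equation}

Fix $j$, and let $\beta(i)\geq0$ be the average of $-\nabla_jf$ over the
coordinates other than~$j$, with $x_j=i$. The sum $\sum_i\beta(i)$ telescopes,
and is at most~$p(t)$. If $Z_j(n-1)<y_j<Z_j(n)$, then summation by parts and
the Cauchy--Schwarz inequality give
\[
-\frac{\partial\nu^y(f)}{\partial y_j}=\sum_{i<n}\frac{Z_j(i)}{y_j^2}\beta(i)
\leq\Big(\sum_{i<n}\frac{w_j(i)}{y_j}\beta(i)\Big)^{1/2}
\Big(\sum_{i<n}\frac{Z_j(i)}{y_j^3q_j(i)}\beta(i)\Big)^{1/2}.
\]
The first sum on the right is at most~$B_j$, and $Z_j(i)/q_j(i)$ increases
with~$i$. Hence
\[
-\frac{\partial\nu^y(f)}{\partial y_j}\leq\sqrt{B_j\,p(t)}\ \chi_j(y_j),
\qquad\text{where}\quad
\chi_j(y_j):=y_j^{-3/2}\Big(\frac{Z_j(n-1)}{q_j(n-1)}\Big)^{1/2}.
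\]
The integral of~$\chi_j$ over $(Z_j(n-1),Z_j(n))$ equals
\[
\frac{2\big(1-\sqrt{1-q_j(n)}\big)}{\sqrt{q_j(n-1)}}
\leq\frac{2q_j(n)}{\sqrt{q_j(n-1)}} .
\]
Since $q_j(0)=1$ and $q_j$ is nonincreasing, $\int_1^{Z_j}\chi_j\leq L_j$.

Now let every $y_j=y_j(u)$ increase from~$1$ to~$Z_j$ as~$u$ runs through
$[0,1]$, in such a way that $\chi_j(y_j)y_j'$ is constant, and so at
most~$L_j$. For all but finitely many~$u$, by~\eqref{eq_grad},
\[
-\frac d{du}\nu^{y(u)}(f)\leq\sqrt{p(t)}\sum_jL_j\sqrt{B_j}
\leq p(t)\Big(\frac1t\sum_j\frac{L_j^2}{b_j}\Big)^{1/2}.
\]
At one end of this path, $\nu^{y(0)}(f)=f(0)\geq p(2t)$. At the other end,
$\nu^{y(1)}\leq m/\prod_jZ_j$ by~\eqref{eq_adm}, so that
$\nu^{y(1)}(f)\leq\prod_jZ_j^{-1}$ by~\eqref{eq_rev}.
\end{proof}

\subsection{Choosing the withdrawn flow}

\begin{prop}
\label{p_upper}
For all $\sigma,t>0$,
\[
p(2t)\leq2e^{-M(\sigma)}+C\,p(t)\sqrt{\Theta(\sigma)/t}.
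\]
\end{prop}

\begin{proof}
All the quantities of Section~\ref{s_vol} are taken at time~$\sigma$, and
$\Lambda:=K(\sigma)^5$. We withdraw customers at stopping times of their paths.
For a stopping time~$\tau$ of~$X$, put
\[
b_j^\tau:=a_*\bP[\tau<\8,\,X_\tau=j],\qquad
d_j^\tau:=a_*\int_0^\sigma\bP[\tau\leq u,\,X_u=j]\,du\leq\rho_j(\sigma),
\]
and $|b^\tau|:=\sum_jb_j^\tau$. By the strong Markov property,
\begin{equation}
\label{eq_stop}
\frac{(b^\tau G)_j}{\mu_j}=a_*\int_0^\8\bP[\tau\leq u,\,X_u=j]\,du
\leq d_j^\tau+\rho_j-\rho_j(\sigma).
\end{equation}

We first bound the resulting loss of volume, by showing that
\begin{equation}
\label{eq_cost}
\sum_j\frac{\bar x_jd_j^\tau}{\rho_j(\sigma)}
\leq C\Lambda^{3/2}\sqrt{\sigma|b^\tau|}.
\end{equation}
For a light node, $\bar x_j\leq\sum_nn\rho_j(\sigma)^n\leq4\rho_j(\sigma)$. By
Lemma~\ref{l_K}(c),
\[
\sum_jd_j^\tau\leq\int_0^\sigma\big(|b^\tau|\wedge R'(u)\big)\,du
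\leq\int_0^\sigma\sqrt{|b^\tau|R'(u)}\,du\leq C\sqrt{\Lambda\sigma|b^\tau|},
\]
which settles the light nodes. Let $j\in H$. We have
$d_j^\tau\leq|b^\tau|(\theta_j\wedge\sigma)$. If $c_j\geq2R'(\sigma)$, then
$c_j\theta_j=\rho_j\leq2\rho_j(\sigma)$ by~\eqref{eq_rho}. Otherwise
$c_j\sigma\leq2\sigma R'(\sigma)\leq C\Lambda\rho_j(\sigma)$, by
Lemma~\ref{l_K}(c) and since~$j$ is heavy. In both cases,
\[
\frac{d_j^\tau}{\rho_j(\sigma)}\leq1\wedge\frac{C\Lambda|b^\tau|}{c_j}
\leq\Big(\frac{C\Lambda|b^\tau|}{c_j}\Big)^{1/2}.
\]
Also $\bar x_j\leq\sum_nnq_j(n)\leq\sqrt{2c_j\sigma}\,\omega_j$, because
$q_j(n)=0$ for $n>2\sqrt{c_j\sigma}$. Now~\eqref{eq_cost} follows from
Lemma~\ref{l_K}(b).

Next, for $\eta>0$, define a measure~$\Pi$ on stopping times as follows. It has
density $\eta\sigma^{-3/4}u^{-1/4}$ on the deterministic times
$u\in(0,\sigma)$, for which $b_j^\tau=\rho_j'(u)$ and $|b^\tau|=R'(u)$. In
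addition, for every $j\in H$, it gives mass $\eta\omega_j(c_j\sigma)^{-1/2}$ to
the hitting time of~$j$, for which $b^\tau=c_je_j$. By Lemma~\ref{l_K}(b),(c),
and since $\frac14+\frac58<1$, both the total mass of~$\Pi$ and
$\int\sqrt{\sigma|b^\tau|}\,d\Pi$ are at most $C\eta\Lambda$. Put
\[
b:=\int b^\tau\,d\Pi,\qquad
\eps_j:=\frac1{\rho_j(\sigma)}\int d_j^\tau\,d\Pi .
\]
By~\eqref{eq_cost}, taking for~$\eta$ a small absolute multiple
of~$\Lambda^{-5/2}$ ensures that the mass of~$\Pi$ is at most~$\frac12$ (hence
$\eps_j\leq\frac12$) and that $\sum_j\eps_j\bar x_j\leq\frac12$.

Integrating~\eqref{eq_stop}, we get
$\mu_j(1-\eps_j)\rho_j(\sigma)\leq\lambda_j-(bG)_j$. So the profiles
$\hat w_j(n):=(1-\eps_j)^nw_j(n)$ satisfy~\eqref{eq_adm}. They have
$\hat q_j\leq q_j$ and, by Bernoulli's inequality,
\[
\prod_j\hat Z_j\geq\prod_jZ_j(1-\eps_j\bar x_j)\geq\tfrac12e^{M(\sigma)}.
\]
It remains to estimate $\sum_jL_j^2/b_j$. If~$j$ is light, then
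$q_j(n)\leq\rho_j(\sigma)^n$, whence $L_j\leq C\rho_j(\sigma)$. Also
$b_j\geq\eta\sigma^{-3/4}\int_0^\sigma u^{-1/4}d\rho_j(u)>0$, so the
Cauchy--Schwarz inequality gives
\[
\frac{L_j^2}{b_j}\leq\frac{C\sigma}\eta\int_0^\sigma(u/\sigma)^{1/4}d\rho_j(u).
\]
If $j$ is heavy, then $L_j\leq C\omega_j(c_j\sigma)^{1/4}$ by
Lemma~\ref{l_heavy}, and $b_j\geq\eta\omega_j\sqrt{c_j/\sigma}$, so that
$L_j^2/b_j\leq C\sigma\omega_j/\eta$. By Lemma~\ref{l_K},
\[
\sum_j\frac{L_j^2}{b_j}\leq\frac{C\sigma\Lambda}\eta
\leq C\sigma K(\sigma)^{35/2}\leq C\,\Theta(\sigma),
\]
and Proposition~\ref{p_interp} completes the proof.
\end{proof}

\begin{cor}
\label{c_upper}
Let $J:=\int_0^T\varphi(t)p(t)\,dt$. Then $J\leq C_kI$.
\end{cor}

\begin{proof}
Let $A\geq1$. For $t\leq T$, apply Proposition~\ref{p_upper} with
$\sigma:=\Theta^{-1}(t/A)\leq t$ to get
\[
p(2t)\leq2\,\IP[A\Theta(\zeta)\geq t]+CA^{-1/2}p(t).
\]
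Multiply by~$\varphi(t)$ and integrate over $[0,T]$.
By~\eqref{eq_doubling} and Lemma~\ref{l_hardy},
\[
2^{-k-1}J\leq2\,\IE W(A\Theta(\zeta))+CA^{-1/2}J
\leq A^{k+1}C_kI+CA^{-1/2}J .
\]
As $J<\8$, it suffices to choose~$A$ with $CA^{-1/2}\leq2^{-k-2}$.
\end{proof}

\section{The lower bound, and the proof of Theorem~\ref{t_main}}
\label{s_lower}

\begin{prop}
\label{p_lower}
For all $k$ and $K_0$ there is $C(k,K_0)<\8$ such that, in every tame network
and for every~$t$ with $K(t)\leq K_0$,
\[
\IP_0\big[|Q^*(t)|\leq k\big]\geq\frac{\varphi(t)e^{-M(t)}}{C(k,K_0)} .
\]
\end{prop}

\begin{proof}
In this proof constants may depend on~$k$ and~$K_0$. Let
$\tilde w_j(n):=\rho_j(t)^n/g_j(n)!$ be the profile without cutoff, with partial
sums $\tilde Z_j(n)$ and sum~$\tilde Z_j$, and put
$\tilde w(x):=\prod_j\tilde w_j(x_j)$.

\emph{Step 1: the cutoff matters at boundedly many nodes only.}
Let $H_0:=\{j\in H:\kappa_j>s_j\}$. Lemma~\ref{l_heavy} gives
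$\sqrt{\kappa_j/s_j}\leq C\omega_j$ for $j\in H$, so that $|H_0|\leq C$ by
Lemma~\ref{l_K}(b). For $j\in H\setminus H_0$, the profiles $w_j$
and~$\tilde w_j$ agree up to~$\kappa_j$, and therefore
\[
\frac{\tilde Z_j}{Z_j}-1\leq\frac1{\kappa_j}\sum_{n>s_j}2^{1-n/\kappa_j}
\leq C2^{-s_j/\kappa_j}\leq C\omega_j .
\]
For a light node we use
$\rho_j(t)^2=2\int_0^t\rho_j(u)\,d\rho_j(u)\leq2c_j\int_0^tu\,d\rho_j(u)$
to get
\[
\frac{\tilde Z_j}{Z_j}-1\leq\sum_{n>s_j}\rho_j(t)^n\leq8\rho_j(t)^22^{-s_j}
\leq\frac{C\rho_j(t)^2}{c_jt}\leq C\int_0^t\frac ut\,d\rho_j(u).
\]
By Lemma~\ref{l_K}(b),(c), these bounds add up to at most~$C$. Finally, for
$j\in H_0$ and an integer $A\geq1$, the monotonicity of~$\gamma$ for the
profile~$\tilde w_j$ and Lemma~\ref{l_K}(a) give
$\tilde Z_j(AN_j)\leq Z_j\exp(AN_j\gamma_j(N_j))\leq Z_je^{CA}$. Altogether,
with $\Omega_A:=\{x:x_j\leq AN_j\text{ for all }j\in H_0\}$,
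\begin{equation}
\label{eq_box}
\sum_{x\in\Omega_A}\tilde w(x)\leq e^{CA}e^{M(t)}.
\end{equation}

\emph{Step 2: $\IE_0Q_j^*(t)\leq CN_j$ for $j\in H_0$.}
We apply Lemma~\ref{l_one} to~$Q^*$. By Lemma~\ref{l_K}(c), $tR'(t)\leq C$. If
$c_j<2R'(t)$, then $c_jt\leq C$, and we take $\eps=1$. Otherwise,
\eqref{eq_rho} gives $\rho_j/\rho_j(t)\leq e^{2R'(t)/c_j}\leq e^{C/s_j}$, since
$c_jt\geq s_j/2$. Moreover, $q_j(N_j)\leq q_j(N_j-1)$ means that
\[
\frac{\rho_j(t)}{g_j(N_j)}=r_j(N_j)\leq e^{\gamma_j(N_j)}\leq e^{C/s_j}.
\]
Hence there is a constant~$C'$ with $\rho_j/g_j(n)\leq e^{C'/s_j}$ for all
$n\geq N_j$. Take $1-\eps=e^{-(C'+1)/s_j}$. The law in Lemma~\ref{l_one} then
has ratios at most $e^{-1/s_j}$ beyond~$N_j$, so that $\bar m\leq N_j+s_j$,
while $\eps c_jt\leq(C'+1)s_j$. This proves the claim. By Markov's inequality,
\begin{equation}
\label{eq_out}
\IP_0[Q^*(t)\notin\Omega_A]\leq C/A .
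\end{equation}

\emph{Step 3: conclusion.}
In the processor-sharing construction of~$Q^*$, let~$\mathcal B$ be the event
that, for every customer present at time~$t$, the unused part of its path has
duration at most~$t$. This certainly happens if no customer arriving in $[0,t]$
has $S>t$. Thus $\IP_0[\mathcal B]\geq e^{-tR'(t)}\geq1/C$. On the other hand,
by~\eqref{eq_rev} and~\eqref{eq_rhorev},
\[
\IP_0[Q^*(t)=x,\ \mathcal B]=m(x)h_t(x)\prod_j\bP_j^*[S\leq t]^{x_j}
=\tilde w(x)h_t(x).
\]
By~\eqref{eq_out}, we can fix a constant $A\geq k$ so large that
$\sum_{x\in\Omega_A}\tilde w(x)h_t(x)\geq1/C$. Let~$\nu$ be the product
probability measure proportional to~$\tilde w$ on~$\Omega_A$.
By~\eqref{eq_box}, $\nu(h_t)\geq e^{-M(t)}/C$. Harris' inequality~\cite{Har60}
states that bounded nonincreasing functions are nonnegatively correlated under
a product measure. Applying it to $h_t$ and $\1{|x|\leq k}$, and using
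$g_j(n)!\leq n!$, we obtain
\[
\IP_0\big[|Q^*(t)|\leq k\big]\geq\sum_{|x|\leq k}\tilde w(x)h_t(x)
\geq\nu(h_t)\sum_{|x|\leq k}\tilde w(x)
\geq\frac{e^{-M(t)}}C\sum_{i\leq k}\frac{R(t)^i}{i!}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}.]
We begin with~\eqref{eq_two} for a tame network and $T<\8$. Let~$U$ be the middle
term of~\eqref{eq_two}, and~$U^*$ its analogue for~$Q^*$. By Lemma~\ref{l_hardy}
and Markov's inequality, there is $K_0=K_0(k)$ such that the times with
$K(t)\leq K_0$ carry at least half of the integral~$I$. So $I\leq C_kU^*$, by
Proposition~\ref{p_lower}. Next, \eqref{eq_rhorev} applied to~$Q^*$ gives
$\sum_j\rho_j\bP_j[S\leq t]=R(t)$. Hence, by~\eqref{eq_rev}
and~\eqref{eq_exit},
\[
\IP_0\big[|Q^*(t)|\leq k\big]\leq p(t)\sum_{|x|\leq k}\prod_j
\big(\rho_j\bP_j[S\leq t]\big)^{x_j}\leq p(t)\varphi(t),
\]
so that $U^*\leq J$. Together with Corollary~\ref{c_upper}, this shows that
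$I$, $J$ and~$U^*$ agree within factors depending only on~$k$. The two networks
have the same~$J$, so, exchanging their roles, we see that~$U$ is comparable
to~$J$ as well. Finally, by~\eqref{eq_MV} and~\eqref{eq_doubling},
$4^{-k-1}I\leq\int_0^T\varphi/\VV\,dt\leq I$.

For a general network, take finite sets $V_N\uparrow V$. Define the $N$-th
network by discarding every customer as soon as it is outside~$V_N$, deleting the
nodes which can no longer be filled, and replacing $g_j(n)$ by
$g_j(n\wedge N)+(n-N)^+$. For large~$N$ this is a tame network
satisfying~\eqref{eq_g}. Since~$X$ does not explode, in the processor-sharing
construction it a.s.\ coincides with~$Q$ on $[0,T]$ for all large~$N$. Its
parameters $c_j$, $\rho_j(t)$, $R(t)$ increase to those of~$Q$. For
$N>1+\sqrt{a_*T}$ the change in~$g_j$ does not affect~\eqref{eq_V} on $[0,T]$, so
its volume increases to~$\VV(t)$, the ceiling function being left-continuous.
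Thus~\eqref{eq_two} follows by bounded convergence for $T<\8$, and by monotone
convergence for $T=\8$.

\medskip

We turn to~\eqref{eq_liminf}, which contains the recurrence criterion. Let
$\mathcal A:=\{\liminf_t|Q(t)|\leq k\}$ and
$Y_T:=\int_0^T\1{|Q(t)|\leq k}\,dt$. In view of~\eqref{eq_two}, we have to show
that $\IP_x[\mathcal A]$ equals~$0$ if $\IE_0Y_\8<\8$, and~$1$ otherwise.

In the first case, $Y_\8<\8$ $\IP_x$-a.s., by monotonicity in the initial state.
Any stopping time at which $|Q|\leq k$ is followed, with conditional
probability~$e^{-a_*}$, by a unit interval without arrivals. By the conditional
Borel--Cantelli lemma, $Y_\8=\8$ a.s.\ on~$\mathcal A$. Hence
$\IP_x[\mathcal A]=0$.

In the second case, the Markov property and monotonicity give
$\IE_0Y_T^2\leq2(\IE_0Y_T)^2$. So $\IP_0[\mathcal A]\geq\IP_0[Y_\8=\8]\geq\frac18$
by the Paley--Zygmund inequality. It follows that $\bP[S<\8]=1$, as otherwise
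customers who never leave would accumulate. Since every node can be filled, also
$\bP_j[S<\8]=1$ for all~$j$.

We claim that, a.s.\ on~$\mathcal A$, every node~$j$ is empty for an infinite
total time. Indeed, when $|Q|\leq k$, the unused paths of the customers present
spend an expected total time of at most~$k\theta_j$ at~$j$; and while~$j$ is
nonempty, its customers advance at total speed at least~$1$. So, with probability
at least $\frac12\exp(-a_*(2k\theta_j+1))$, node~$j$ is empty for at least one of
the next $2k\theta_j+1$ units of time. The claim follows by the conditional
Borel--Cantelli lemma.

An extra customer has a finite route, and has speed~$1$ at an empty node. Hence it
a.s.\ leaves the network if~$\mathcal A$ occurs for~$Q^x$. This shows that
$\IP_{x+e_j}[\mathcal A]=\IP_x[\mathcal A]$, so that $\IP_x[\mathcal A]$ is a
positive constant. By L\'evy's zero--one law, this constant is~$1$.
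\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_cases}.]
Here constants may depend on the network.

(a) For finite~$V$, $\rho_j-\rho_j(t)$ decays exponentially. Hence, for
large~$t$, $\VV(t)$ lies between one half of the $m$-measure of the cube of
side $\sqrt t/C$ and the $m$-measure of the cube of side $C\sqrt t$. Substitute
$t=n^2$ in the integral.

(b) The loads which are less than~$1$ are bounded away from~$1$. For such a node,
the factor in~\eqref{eq_V} lies between $1+\rho_j(t)$ and $(1-\rho_j(t))^{-1}$, so
its logarithm is $\rho_j(t)+O(\rho_j^2)$. The product of these factors is
therefore of order~$e^{R(t)}$. If $R(t)\leq\sqrt t$, then
$R'(t)\leq t^{-1/2}$ by concavity, and~\eqref{eq_rho} shows that each of the
other~$k_0$ factors is of order~$\sqrt t$ for large~$t$. If $R(t)>\sqrt t$, both
integrands are $O(e^{-\sqrt t})$.
\end{proof}

\section{The mean number of customers}
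\label{s_growth}

In this section all nodes are single-server. We again interpolate between
product measures, now along the solution of~\eqref{eq_ode}.

For finite~$V$, the right-hand side of~\eqref{eq_ode} is smooth and bounded
on~$\R_+^V$, and its $j$-th component is nondecreasing in~$n_i$ for $i\neq j$. The
derivative $n'(t)$ solves a linear system with nonnegative off-diagonal
coefficients, and $n'(0)=a\geq0$. So the solution exists for all times, and
$n'(t)\geq0$. By the comparison principle for cooperative systems, the solution
for the subnetwork on a finite set~$V_N$ increases with~$V_N$. This
defines~$n(t)$ for infinite~$V$.

\begin{proof}[Proof of Theorem~\ref{t_growth}.]
The first assertion is the case $y\equiv1$ of the second. The hypothesis on~$y$
is inherited by subnetworks, and $|Q(t)|$ is at most the number of arrivals up to
time~$t$. So, by dominated and monotone convergence, we may assume that~$V$ is
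finite.

Put $f_t(x):=\IE_x\sum_jy_jQ_j(t)$ and $y_*:=0$. We claim that
\begin{equation}
\label{eq_convex}
0\leq\nabla_jf_t(x)\leq\nabla_jf_t(x')\leq y_j\qquad\text{for }x\leq x' .
\end{equation}
Couple $Q^x\leq Q^{x'}$, and add to both networks an extra customer at~$j$, with
the same route~$(\xi_i)$ and the same holding times
$\sigma_i=E_i/\mu_{\xi_i}$, where the~$E_i$ are independent standard
exponentials. Let $N$ and~$N'$ be the numbers of its services completed by
time~$t$. Its speed is~$1$ at an empty node and~$0$ at any other, so
$N'\leq N$ by~\eqref{eq_tau}. Given $Q^x$, $Q^{x'}$ and~$(E_i)$, both $N$
and~$N'$ are stopping times for the route, and $(y_{\xi_i})$ is a bounded
nonnegative supermartingale. Since $\nabla_jf_t(x)=\IE y_{\xi_N}$ and
$\nabla_jf_t(x')=\IE y_{\xi_{N'}}$, optional stopping gives~\eqref{eq_convex}.

Let $\nu_s$ be the product of the geometric laws on~$\Z_+$ with
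means~$n_j(s)$. For this measure $z_j=\mu_jn_j/(1+n_j)$, and~\eqref{eq_ode} reads
$n'G=\lambda-z$. Hence, by~\eqref{eq_id} and~\eqref{eq_bG},
\[
\nu_s(\LL f)=\sum_jn_j'(s)\,\nu_s(\nabla_jf).
\]
On the other hand, the mean of a function~$\phi$ under the geometric law with
ratio $r=n/(1+n)$ is $\phi(0)+\sum_{i\geq0}r^{i+1}(\phi(i+1)-\phi(i))$.
Differentiating this in each coordinate, we find
\[
\frac d{ds}\nu_s(f)=\sum_jn_j'(s)\,\nu_s(\Gamma_j\nabla_jf),\qquad
\text{where}\quad\Gamma_j:=\frac{x_j+1}{n_j(s)+1}.
\]
Integrating the derivative of $s\mapsto\nu_s(f_{t-s})$ over $[0,t]$ therefore
gives
\begin{equation}
\label{eq_error}
\sum_jy_jn_j(t)-f_t(0)=\int_0^t\sum_jn_j'(s)\,
\nu_s\big((\Gamma_j-1)\nabla_jf_{t-s}\big)\,ds .
\end{equation}
The variable~$\Gamma_j$ has mean~$1$, and both it and $\nabla_jf_{t-s}$ are
nondecreasing in~$x_j$. So the right-hand side of~\eqref{eq_error} is nonnegative,
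which is the upper bound of the theorem.

For the lower bound, recall that the sum of $x_j+1$ independent standard
exponentials is exponential with mean $n_j(s)+1$. Thus~$\Gamma_j$ is a conditional
expectation of a standard exponential variable~$E$, and Jensen's inequality gives
$\nu_s((\Gamma_j-1)^+)\leq\IE(E-1)^+=e^{-1}$. By~\eqref{eq_convex}, the right-hand
side of~\eqref{eq_error} is then at most $e^{-1}\sum_jy_jn_j(t)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agn76} C.E.~Agnew (1976)
Dynamic modeling and control of congestion-prone systems.
\emph{Oper. Res.} \textbf{24}, 400--419.

\bibitem{And82} E.D.~Andjel (1982)
Invariant measures for the zero range process.
\emph{Ann. Probab.} \textbf{10}, 525--547.

\bibitem{GL14} A.~Gaudilli\`ere, C.~Landim (2014)
A Dirichlet principle for non reversible Markov chains and some recurrence
theorems. \emph{Probab. Theory Related Fields} \textbf{158}, 55--89.

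\bibitem{GM84} J.B.~Goodman, W.A.~Massey (1984)
The non-ergodic Jackson network.
\emph{J. Appl. Probab.} \textbf{21}, 860--869.

\bibitem{Har60} T.E.~Harris (1960)
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.} \textbf{56}, 13--20.

\bibitem{Jac57} J.R.~Jackson (1957)
Networks of waiting lines. \emph{Oper. Res.} \textbf{5}, 518--521.

\bibitem{Jac63} J.R.~Jackson (1963)
Jobshop-like queueing systems. \emph{Management Sci.} \textbf{10}, 131--142.

\bibitem{KKR88} M.Ya.~Kel'bert, M.L.~Kontsevich, A.N.~Rybko (1989)
On Jackson networks on denumerable graphs.
\emph{Theory Probab. Appl.} \textbf{33}, 358--361.

\bibitem{Kel79} F.P.~Kelly (1979)
\emph{Reversibility and Stochastic Networks.} Wiley.

\bibitem{Lin97} T.~Lindvall (1997)
Stochastic monotonicities in Jackson queueing networks.
\emph{Probab. Engrg. Inform. Sci.} \textbf{11}, 1--9.

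\bibitem{Mas84} W.A.~Massey (1984)
An operator-analytic approach to the Jackson network.
\emph{J. Appl. Probab.} \textbf{21}, 379--393.

\bibitem{Mas86} W.A.~Massey (1986)
A family of bounds for the transient behavior of a Jackson network.
\emph{J. Appl. Probab.} \textbf{23}, 543--549.

\bibitem{MPW25} M.~Menshikov, S.~Popov, A.~Wade.
Semi-infinite particle systems with exclusion interaction and heterogeneous
jump rates. arXiv:2405.05246.

\bibitem{MPW26} M.~Menshikov, S.~Popov, A.~Wade.
Dynamics of the leftmost particle in heterogeneous semi-infinite exclusion
systems. arXiv:2602.03492.

\bibitem{Pop25} S.~Popov.
On transience of $\mathrm{M/G/}\8$ queues. arXiv:2406.03517.

\bibitem{Pop26} S.~Popov.
Recurrence and transience of open Jackson networks with balanced nodes.
arXiv:2609.31183.

\bibitem{She72} L.A.~Shepp (1972)
Covering the line with random intervals.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{23}, 163--170.

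\bibitem{TS90} D.~Tipper, M.K.~Sundareshan (1990)
Numerical methods for modeling computer networks under nonstationary
conditions. \emph{IEEE J. Sel. Areas Commun.} \textbf{8}, 1682--1695.

\bibitem{WTB96} W.-P.~Wang, D.~Tipper, S.~Banerjee (1996)
A simple approximation for modeling nonstationary queues.
\emph{Proc. IEEE INFOCOM '96}, 255--262.

\end{thebibliography}

\end{document}
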